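\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cind}{c-ind}
\DeclareMathOperator{\csupp}{csupp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\val}{val}
\newcommand{\G}{\mathrm{G}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
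\numberwithin{equation}{section}

\begin{document}

\title[An unconditional Ext embedding theorem]{An unconditional Ext embedding theorem and Ext branching laws for the $p$-adic general linear group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that parabolic induction for a reductive $p$-adic group never decreases the dimension of an Ext group between representations of finite length. This removes the hypotheses from an embedding theorem of Chan and Qadri. We also show that the map induced by the functor need not be injective, even under their hypotheses. We then prove that two irreducible unitary representations of $\GL_n(F)$ with the same cuspidal support have a non-zero Ext group. Finally, we give a wider sufficient condition for Ext branching between Arthur type representations, and a necessary and sufficient one when no Speh factor has a larger Deligne $\SL_2$ than Arthur $\SL_2$.
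\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ denotes a non-archimedean local field, $\G_n=\GL_n(F)$, and representations are smooth and complex. This article has two aims:
\begin{enumerate}
\item To compare Ext groups before and after parabolic induction, with no condition on cuspidal supports (Theorem \ref{thm embedding}).
\item To decide when the Ext groups in the restriction problem for $(\G_n,\G_{n-1})$ are non-zero for Arthur type representations (Theorems \ref{thm sufficient} and \ref{thm iff}).
\end{enumerate}
Notation not explained here is fixed in Section \ref{s prelim}.

\subsection{Extensions and Parabolic Induction}

Let $\omega$ be a Speh representation of $\G_k$. Write $\mathcal C_\omega$ for the category of finite length representations of $\G_m$ whose cuspidal supports meet the cuspidal line of $\omega$ only inside $\csupp(\omega)$. Chan \cite{ch22,ch24} proved that the functor $\omega\times-$ is fully faithful on $\mathcal C_\omega$. For higher Ext groups, Chan and Qadri state the following.

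\begin{theorem}[{\cite[Theorem 1.2]{cq26}}] \label{thm cq}
For $\tau_1,\tau_2\in\mathcal C_\omega$ and $i\geq0$, the space $\Ext^i_{\G_m}(\tau_1,\tau_2)$ embeds in $\Ext^i_{\G_{m+k}}(\omega\times\tau_1,\omega\times\tau_2)$.
\end{theorem}

They suggest \cite[Remark 1.5]{cq26} that this may extend to every irreducible $\omega$, on a suitable category. Since induction can split a non-split sequence \cite[Example 1.1]{cq26}, one might expect some condition on cuspidal supports to be needed. Our first main result shows that none is, and that the group can be arbitrary.

\begin{theorem} \label{thm embedding}
Let $P=MN$ be a parabolic subgroup of a connected reductive group $G$ over $F$. Let $\sigma_1,\sigma_2$ be finitely generated representations of $M$, at least one of which has finite length. Then for all $i\geq0$,
\[ \dim\Ext^i_M(\sigma_1,\sigma_2)\leq\dim\Ext^i_G(\Ind_P^G\sigma_1,\Ind_P^G\sigma_2)<\infty. \]
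\end{theorem}

Combining this with the K\"unneth formula gives:

\begin{corollary} \label{cor embedding}
Let $\omega_1,\omega_2$ be finite length representations of $\G_k$. Let $\tau_1,\tau_2$ be finitely generated representations of $\G_m$, one of them of finite length. For every $i$ there is an injective linear map
\[ \bigoplus_{j}\Ext^j_{\G_k}(\omega_1,\omega_2)\otimes\Ext^{i-j}_{\G_m}(\tau_1,\tau_2)\hookrightarrow\Ext^i_{\G_{m+k}}(\omega_1\times\tau_1,\omega_2\times\tau_2). \]
In particular, Theorem \ref{thm cq} holds for all finite length $\omega\neq0$, $\tau_1$ and $\tau_2$.
\end{corollary}

These embeddings come from an inequality of dimensions. One would like the map induced by the functor $\omega\times-$ to be injective, at least on $\mathcal C_\omega$. This is false.

\begin{theorem} \label{thm counter}
Let $\omega=\St_2$ and $\tau=\St_2\times\one_2\in\mathcal C_\omega$. Then $\Ext^4_{\G_4}(\tau,\tau)\cong\C$, and the map $\Ext^4_{\G_4}(\tau,\tau)\to\Ext^4_{\G_6}(\omega\times\tau,\omega\times\tau)$ induced by $\omega\times-$ is zero.
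\end{theorem}

\begin{remark}
The map constructed in \cite[Section 5.3]{cq26} is the one induced by the functor. So the proof of Theorem \ref{thm cq} given there has a gap: the map $\tilde g$ in that proof need not descend to $\omega\times P_{n-1}$. Corollary \ref{cor embedding} shows that the statement is nevertheless true. Our proofs use no result of \cite{cq26}.
\end{remark}

For branching laws we also need a non-vanishing theorem on a single group.

\begin{theorem} \label{thm unitary}
Let $\pi,\pi'$ be irreducible unitary representations of $\G_n$. Then $\Ext^*_{\G_n}(\pi,\pi')\neq0$ if and only if $\csupp(\pi)=\csupp(\pi')$.
\end{theorem}

\begin{remark}
For Arthur type representations this is a conjecture of Chan and Prasad; see \cite[Conjecture 1.1]{cz26}. Chan and Zhou \cite{cz26} prove it, for graded Hecke algebras, when one of the two modules is a Speh module. They also report that Quanyong Chen showed Chan an AI-generated proof of the conjecture. We have not seen that proof, and claim no priority for the Arthur type case.
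\end{remark}

\subsection{Homological Branching Law}

Let $\pi$ and $\pi'$ be Arthur type representations of $\G_n$ and $\G_{n-1}$. The study of $\Ext^*_{\G_{n-1}}(\pi,\pi')$ goes back to Prasad \cite{pr18}, and Gan, Gross and Prasad \cite[Remark 5.8]{ggp20} ask exactly when it is non-zero. The closest earlier work is as follows.
\begin{enumerate}
\item For generic $\pi$ and $\pi'$, the higher Ext groups vanish \cite{cs21}.
\item The Hom space is non-zero exactly for the relevant pairs of \cite{ggp20}. This is proved in \cite{ch22}, which also treats Ext groups when one representation is generic.
\item Qadri \cite{qa25} introduced strong Ext relevance, and showed that it governs Ext branching for products of discrete series and their Aubert--Zelevinsky duals.
\item The sufficiency of strong Ext relevance in general is \cite[Theorem 1.3]{cq26}.
\end{enumerate}

Let $u_\rho(a,b)$ be the Speh representation whose Deligne and Arthur $\SL_2$ act in dimensions $a$ and $b$. Let $\pi^-$ be obtained from $\pi$ by replacing each factor $u_\rho(a,b)$ by $u_\rho(a,b-1)$. Strong Ext relevance matches Speh factors one at a time, up to duality. It is enough to match cuspidal supports.

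\begin{theorem} \label{thm sufficient}
Suppose that $\pi=\pi_1\times\pi_2$ and $\pi'=\pi_1'\times\pi_2'$ with all four factors of Arthur type, and that
\begin{equation} \label{eq cuspidal relevance}
\csupp(\pi_1^-)=\csupp(\pi_1'),\qquad\csupp(\pi_2)=\csupp((\pi_2')^-).
\end{equation}
Then $\Ext^*_{\G_{n-1}}(\pi,\pi')\neq0$. More precisely, for every $i$,
\[ \dim\Ext^i_{\G_{n-1}}(\pi,\pi')\geq\sum_j\dim\Ext^j(\pi_1^-,\pi_1')\cdot\dim\Ext^{i-j}(\pi_2,(\pi_2')^-). \]
\end{theorem}

Our second main result answers the question of \cite{ggp20} in the range $a\leq b$. It uses a combinatorial condition on the two Arthur parameters, which we call Ext relevance (Definition \ref{def relevance}).

\begin{theorem} \label{thm iff}
Suppose that every Speh factor $u_\rho(a,b)$ of $\pi$ and of $\pi'$ satisfies $a\leq b$. Then $\Ext^*_{\G_{n-1}}(\pi,\pi')\neq0$ if and only if $\pi$ and $\pi'$ are Ext relevant.
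\end{theorem}

\begin{remark}
We do not settle the question in full. When factors with $a>b$ occur, several layers of the Bernstein--Zelevinsky filtration can contribute, and we obtain only the sufficient condition of Theorem \ref{thm sufficient}.
\end{remark}

\subsection{Organization of the Paper}
Section \ref{s prelim} collects the background. In Section \ref{s families} we deform by unramified characters and prove Theorems \ref{thm embedding} and \ref{thm counter}. In Section \ref{s criterion} we obtain a non-vanishing criterion from a graded Euler characteristic and prove Theorem \ref{thm unitary}. Ext relevance is studied in Section \ref{s relevance}, and the two branching theorems are proved in Section \ref{s branching}.

\section{Representations of $\GL_n(F)$ and Their Derivatives} \label{s prelim}

\subsection{Basic Notations and Conventions}

Parabolic induction, the Jacquet functor $r_P$ and the opposite Jacquet functor $\bar r_P$ are normalized. We write $\nu=|\det|$ and $\chi_t=t^{\val\det}$ for $t\in\C^\times$. A finite length representation $X$ of $\G_n$ is the direct sum of its components $X_\gamma$ over cuspidal supports $\gamma$. All Ext groups between components with different supports vanish. We use the K\"unneth formula \cite[Theorem 3.5]{pr24}: for reductive groups, $\Ext^*(X_1\otimes X_2,Y_1\otimes Y_2)=\Ext^*(X_1,Y_1)\otimes\Ext^*(X_2,Y_2)$ if $X_1,Y_1$ have finite length.

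We also use the following results of Bernstein (see \cite{re10}). The functor $\bar r_P$ is right adjoint to $\Ind_P^G$. Finite generation is preserved by parabolic induction and by passing to subrepresentations. If $V$ is finitely generated and $K$ is compact open, then $V^K$ is finitely generated over the Bernstein center.

\subsection{Segments and Speh Representations}

The Grothendieck ring $\mathcal R$ of finite length representations of all the $\G_n$ is the polynomial ring in the classes of the segment representations $Z(\Delta)$ \cite{ze80}. Its monomials $Z^{\mathfrak m}=\prod_\Delta[Z(\Delta)]^{m_\Delta}$ are indexed by multisegments $\mathfrak m=\sum m_\Delta\Delta$. The \emph{degree} of a monomial is its number of segments.

For a unitary cuspidal representation $\rho$ and integers $k\equiv l\pmod 2$, put
\[ y_{k,l}=\big[Z\big([\tfrac{1-k}{2},\tfrac{l-1}{2}]_\rho\big)\big]\quad\text{if }k+l>0, \]
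and put $y_{k,l}=1$ if $k+l=0$ and $y_{k,l}=0$ if $k+l<0$.

The Speh representation $u_\rho(a,b)$ has Zelevinsky multisegment $\sum_s\nu^s[\frac{1-b}2,\frac{b-1}2]_\rho$, where $s=\frac{1-a}2,\frac{3-a}2,\dots,\frac{a-1}2$. Tadi\'c's determinantal formula (see \cite{lm14}) reads
\begin{equation} \label{eq det}
[u_\rho(a,b)]=\pm\det(y_{k,l})_{k,l\in E(a,b)},\quad E(a,b)=\{b-a+1,b-a+3,\dots,a+b-1\}.
\end{equation}
A representation is of \emph{Arthur type} if it is a product, possibly empty, of Speh representations. Such products are irreducible. Every irreducible unitary representation is a finite product $\prod_{|\alpha|<1/2}\nu^\alpha\pi_\alpha$ with $\alpha$ real and $\pi_\alpha$ of Arthur type \cite{ta86}.

\subsection{Bernstein--Zelevinsky Derivatives}

The right derivative $\pi^{(k)}$ is obtained by taking Whittaker coinvariants on the factor $\G_k$ of $r_{(n-k,k)}(\pi)$. The left derivative ${}^{(k)}\pi$ is obtained in the same way from $r_{(k,n-k)}(\pi)$. Put
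\[ X(\pi)=\bigoplus_{k\geq0}\nu^{1/2}\pi^{(k)},\qquad Y(\pi)=\bigoplus_{k\geq0}{}^{(k)}\pi. \]
By \cite{bz77,ze80}, these induce ring endomorphisms of $\mathcal R$, and
\begin{equation} \label{eq derivative}
X(y_{k,l})=y_{k-1,l+1}+y_{k-1,l-1},\qquad Y(y_{k,l})=y_{k,l}+y_{k-2,l}.
\end{equation}
For $\pi$ of Arthur type, the last non-zero summands of $X(\pi)$ and $Y(\pi)$ are $\pi^-$ and $\nu^{1/2}\pi^-$ respectively.

Let $\Gamma_k$ be the Gelfand--Graev representation of $\G_k$. For any representation $\pi$ of $\G_n$, the restriction $\pi|_{\G_{n-1}}$ has a functorial filtration with layers $\nu^{1/2}\pi^{(k)}\times\Gamma_{k-1}$, $1\leq k\leq n$. For $\pi'$ of finite length one has \cite[Section 2]{cs21}
\[ \Ext^i_{\G_{n-1}}(\nu^{1/2}\pi^{(k)}\times\Gamma_{k-1},\pi')\cong\Ext^i_{\G_{n-k}}(\nu^{1/2}\pi^{(k)},{}^{(k-1)}\pi'). \]
Call $\gamma$ a \emph{common support} of $(\pi,\pi')$ if $X(\pi)_\gamma\neq0$ and $Y(\pi')_\gamma\neq0$. The long exact sequences of the filtration give the following.

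\begin{lemma} \label{lem layer}
Let $\pi,\pi'$ be finite length representations of $\G_n,\G_{n-1}$. If they have no common support, then $\Ext^*_{\G_{n-1}}(\pi,\pi')=0$. If they have exactly one common support $\gamma$, then $\Ext^i_{\G_{n-1}}(\pi,\pi')\cong\Ext^i(X(\pi)_\gamma,Y(\pi')_\gamma)$ for all $i$.
\end{lemma}

\section{Extensions in Families and Parabolic Induction} \label{s families}

\subsection{Semicontinuity}

Let $A=\C[T,T^{-1}]$. A \emph{family} is a smooth $A[G]$-module $V$ which is torsion-free over $A$. Its fibers are $V_t=V/(T-t)V$ for $t\in\C^\times$. It is \emph{admissible} if every $V^K$ is finitely generated over $A$. A smooth $A[G]$-module is the same as a representation of $G\times F^\times$ trivial on $\mathcal O_F^\times$, so Bernstein's results apply to it. The next lemma is the usual semicontinuity theorem in this setting.

\begin{lemma} \label{lem semicontinuity}
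Let $V,W$ be families which are finitely generated over $A[G]$, one of them admissible. For each $i$, the function $t\mapsto\dim\Ext^i_G(V_t,W_t)$ is finite, and it takes its minimum value at all but finitely many $t$.
\end{lemma}

\begin{proof}
Choose a resolution $P_\bullet\to V$ whose terms are finite sums of modules $A\otimes\cind_K^G\one$. Put $C^\bullet=\Hom_{A[G]}(P_\bullet,W)$ and $H^i=H^i(C^\bullet)=\Ext^i_{A[G]}(V,W)$. The terms of $C^\bullet$ are finite sums of modules $W^K$, so they are torsion-free. As $V$ is torsion-free, $(P_\bullet)_t$ is a projective resolution of $V_t$. Moreover $C^\bullet/(T-t)C^\bullet=\Hom_G((P_\bullet)_t,W_t)$. Hence there are exact sequences
\begin{equation} \label{eq uct}
0\to H^i/(T-t)H^i\to\Ext^i_G(V_t,W_t)\to\ker(T-t\mid H^{i+1})\to0.
\end{equation}
Suppose that every $H^i$ is finitely generated over $A$. Then the middle term has finite dimension at least $\operatorname{rank}_AH^i$, with equality for all but finitely many $t$, as required.

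Finite generation is clear if $W$ is admissible. Suppose that $V$ is admissible, and let $\mathfrak Z$ be the center of the finitely many Bernstein blocks meeting $V$ or $W$. Each $W^K$, and hence each $H^i$, is finitely generated over the noetherian ring $A\otimes\mathfrak Z$. This ring acts on $H^i$ through its image in $\End_{A[G]}(V)$, which is a finitely generated $A$-module.
\end{proof}

\subsection{Proof of Theorem \ref{thm embedding}}

Let $q_F$ be the cardinality of the residue field, and write $\delta_P(m)=q_F^{e(m)}$ with $e(m)\in\mathbb Z$. Apply Lemma \ref{lem semicontinuity} to the two families $\Ind_P^G(\sigma_j\otimes T^{e})$. This gives the finiteness. It also shows that, for all large real $s$,
\[ \dim\Ext^i_G(\Ind_P^G\sigma_1,\Ind_P^G\sigma_2)\geq\dim\Ext^i_G(\Ind_P^G(\sigma_1\delta_P^s),\Ind_P^G(\sigma_2\delta_P^s)). \]

We claim that if $\sigma$ has finite length and $s$ is large, then $\sigma\delta_P^s$ is a direct summand of both $r_P\Ind_P^G(\sigma\delta_P^s)$ and $\bar r_P\Ind_P^G(\sigma\delta_P^s)$. Granting this, use Frobenius reciprocity if $\sigma_1$ has finite length, and second adjointness if $\sigma_2$ does. The Ext group on the right then has the direct summand $\Ext^i_M(\sigma_1\delta_P^s,\sigma_2\delta_P^s)\cong\Ext^i_M(\sigma_1,\sigma_2)$, and the theorem follows.

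To prove the claim, let $A_M$ be the split center of $M$ and $A_0\supset A_M$ a maximal split torus. Give $\mathfrak a_0^*=X^*(A_0)\otimes\mathbb R$ a scalar product invariant under the Weyl group $W_G$. Restriction to $A_M$ is then the orthogonal projection $\mathrm{pr}$ onto $\mathfrak a_M^*$. Let $\lambda\in\mathfrak a_M^*$ correspond to $\delta_P$. Its stabilizer in $W_G$ is $W_M$. Since $w\lambda$ and $\lambda$ have the same length, $\mathrm{pr}(w\lambda)\neq\lambda$ for $w\notin W_M$.

By the geometric lemma, both Jacquet modules have filtrations indexed by $w\in W_M\backslash W_G/W_M$, and the trivial double coset contributes $\sigma\delta_P^s$. The real parts of the exponents of $A_M$ on the layer of $w$ have the form $\mu+s\,\mathrm{pr}(w\lambda)$, with $\mu$ in a finite set independent of $s$. So for large $s$ the layer $\sigma\delta_P^s$ shares no exponent with the other layers, and it splits off. \qed

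\begin{remark}
If $\sigma_1$ and $\sigma_2$ both have finite length, the same comparison of exponents gives equality in Theorem \ref{thm embedding} for the pair $(\sigma_1\delta_P^s,\sigma_2\delta_P^s)$ with $s$ large. So the bound is sharp.
\end{remark}

\subsection{Proof of Theorem \ref{thm counter}}

Write $\St=\St_2$, $\one=\one_2$ and $\mathcal F=\St\times-$. Let $v=\val\circ\det\in H^1(\G_2,\C)$. Twisting $\St$ by the character $1+\epsilon v$, with values in $\C[\epsilon]/(\epsilon^2)$, gives a self-extension $\widetilde\St$ of $\St$. Let $\eta\in\Ext^1(\tau,\tau)$ be the class of $\widetilde\St\times\one$. For $x\in\Ext^j(\tau,\tau)$ put $[\eta,x]=\eta x-(-1)^jx\eta$, using the Yoneda product.

\textbf{Step 1: $\mathcal F$ kills every $[\eta,x]$.} Let $\eta'\in\Ext^1(\mathcal F\tau,\mathcal F\tau)$ be the class of $\widetilde\St\times\tau$. It comes from the exact sequence of exact functors $0\to\mathcal F\to(\widetilde\St\times-)\to\mathcal F\to0$, so $\eta'\mathcal F(x)=(-1)^j\mathcal F(x)\eta'$. It is therefore enough to show that $\mathcal F(\eta)=\eta'$.

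The families $\chi_T\St\times\St$ and $\St\times\chi_T\St$ have isomorphic fibers for almost all $t$. By \eqref{eq uct}, the module $H^0$ of morphisms from the first to the second has positive rank, and some morphism is non-zero at $t=1$. Since $\St\times\St$ is irreducible, we can scale this morphism to be the identity at $t=1$. Reducing modulo $(T-1)^2$ gives an equivalence of extensions $\widetilde\St\times\St\cong\St\times\widetilde\St$. Taking the product with $\one$ gives $\eta'=\mathcal F(\eta)$.

\textbf{Step 2: $\Ext^4(\tau,\tau)$ is a line spanned by some $[\eta,x]$.} For $\sigma,\sigma'\in\{\one,\St\}$, the space $\Ext^*_{\mathrm{PGL}_2(F)}(\sigma,\sigma')$ is one-dimensional. It lies in degree $0$ if $\sigma=\sigma'$ and in degree $1$ otherwise \cite{or05}. Since $v$ is non-trivial on the center, $\Ext^*_{\G_2}(\sigma,\sigma')$ is free over the exterior algebra $\Lambda(v)$ on one generator of that degree.

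Let $M=\G_2\times\G_2$ and $r=r_{(2,2)}$. By the geometric lemma, $r(\tau)$ has a subrepresentation $\iota:\one\otimes\St\hookrightarrow r(\tau)$, a quotient $p:r(\tau)\twoheadrightarrow\St\otimes\one$, and between them the layer
\[ (\nu^{1/2}\times\nu^{-1/2})\otimes(\nu^{-1/2}\times\nu^{1/2}). \]
The opposite Jacquet module of $\St$ is $\nu^{-1/2}\otimes\nu^{1/2}$, so $\Ext^*(\nu^{1/2}\times\nu^{-1/2},\St)=0$ by second adjointness. Thus the middle layer has no Ext groups with $\St\otimes\one$. Also $\Ext^j_M(\St\otimes\one,\St\otimes\one)=0$ for $j\geq3$. By Frobenius reciprocity, the map
\[ \Phi:\Ext^j_{\G_4}(\tau,\tau)\to\Ext^j_M(\one\otimes\St,\St\otimes\one),\qquad x\mapsto p\,r(x)\,\iota, \]
is therefore bijective for $j\geq3$.

Let $v_1,v_2\in H^1(M,\C)$ be the classes $v$ of the two factors. The space $\Ext^*_M(\one\otimes\St,\St\otimes\one)$ is free over $\Lambda(v_1,v_2)$ on one generator of degree $2$. Hence $\Ext^4(\tau,\tau)\cong\C$. The maps $p$ and $\iota$ are natural in the inducing data, so $p\,r(\eta)=v_1p$ and $r(\eta)\,\iota=\iota\,v_2$. It follows that
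\[ \Phi([\eta,x])=(v_1-v_2)\,\Phi(x). \]
Multiplication by $v_1-v_2$ maps the part of degree $3$ onto the part of degree $4$. This proves Step 2, and with it the theorem. \qed

\section{A Criterion for Ext Non-vanishing} \label{s criterion}

On a real polynomial ring we use the scalar product for which distinct monomials are orthogonal and $\prod x_i^{m_i}$ has squared length $\prod m_i!$. For linear forms $\ell_s,\ell_s'$ this means
\begin{equation} \label{eq permanent}
\langle\ell_1\cdots\ell_N,\ell_1'\cdots\ell_N'\rangle=\sum_{\varphi\in\mathfrak S_N}\prod_s\langle\ell_s,\ell'_{\varphi(s)}\rangle.
\end{equation}
This applies in particular to $\mathcal R\otimes\mathbb R$.

\subsection{The Graded Euler Characteristic}

For a cuspidal support $\gamma$, let $N(\gamma)$ be the least degree of a monomial with support $\gamma$. If $X=X_\gamma$, let $[X]_{\min}$ be the part of $[X]\in\mathcal R$ of degree $N(\gamma)$.

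\begin{proposition} \label{prop criterion}
Let $X$ and $Y$ have the same cuspidal support $\gamma$. Suppose that each is irreducible, or is a component of a left or right derivative of an irreducible representation. If $\langle[X]_{\min},[Y]_{\min}\rangle\neq0$, then $\Ext^*(X,Y)\neq0$.
\end{proposition}

\begin{proof}
We use the standard passage to quiver Hecke algebras (\cite{bk99,brk09,ro08}; see \cite{gu21} for an account). Finite length representations with support $\gamma$ are equivalent to finite-dimensional nilpotent modules over a graded quiver Hecke algebra $R(\gamma)$. Its Dynkin diagram is a union of diagrams of type A, one for each cuspidal line. Parabolic induction and Jacquet functors correspond to induction and restriction. Both the Hecke algebra of the block and $R(\gamma)$ are finite over noetherian centers. By the Artin--Rees lemma, Ext groups on either side can be computed among finite length objects, so the equivalence preserves them.

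We first check that $X$ and $Y$ admit gradings. Simple modules do, and hence so do their restrictions. On representations with a fixed cuspidal support, the Whittaker functor is exact. It takes the unique generic irreducible representation to $\C$ and the other irreducible ones to $0$. So it corresponds to $\Hom(Q,-)$, where $Q$ is the graded projective cover of the generic simple module. Thus the components of derivatives of an irreducible representation admit gradings (compare \cite{gu21}).

We need the following facts \cite{ka14}, \cite[Sections 2--3]{bkm14}, for the convex order whose cuspidal modules correspond to the $Z(\Delta)$. The algebra $R(\gamma)$ has finite global dimension. To each multisegment $\mathfrak m$ with support $\gamma$ are attached a finitely generated graded module $\boldsymbol\Delta(\mathfrak m)$ and finite-dimensional graded modules $\bar\Delta(\mathfrak m)$, $\bar\nabla(\mathfrak m)$ such that:
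\begin{itemize}
\item The $[\bar\Delta(\mathfrak m)]$ and the $[\bar\nabla(\mathfrak m)]$ are two $\mathbb Z[q^{\pm1}]$-bases of the Grothendieck group of finite-dimensional graded modules. Both specialize to $Z^{\mathfrak m}$ at $q=1$.
\item $\Ext^i(\boldsymbol\Delta(\mathfrak m),\bar\nabla(\mathfrak m'))$ is $\C$ if $i=0$ and $\mathfrak m=\mathfrak m'$, and is $0$ otherwise.
\item $[\bar\Delta(\mathfrak m)]=\prod_\Delta\prod_{j=1}^{m_\Delta}(1-q^{2j})\cdot[\boldsymbol\Delta(\mathfrak m)]$.
\end{itemize}
Write $[X]=\sum f_{\mathfrak m}(q)[\bar\Delta(\mathfrak m)]$ and $[Y]=\sum g_{\mathfrak m}(q)[\bar\nabla(\mathfrak m)]$. Then
\[ \sum_i(-1)^i\dim_q\Ext^i(X,Y)=\sum_{\mathfrak m}f_{\mathfrak m}(q^{-1})\,g_{\mathfrak m}(q)\prod_\Delta\prod_{j=1}^{m_\Delta}(1-q^{-2j}). \]
Divide by $(1-q^{-2})^{N(\gamma)}$ and let $q\to1$. Only multisegments with $N(\gamma)$ segments survive, and each contributes $f_{\mathfrak m}(1)g_{\mathfrak m}(1)\prod m_\Delta!$. The limit is $\langle[X]_{\min},[Y]_{\min}\rangle\neq0$, so the left side is non-zero.
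\end{proof}

\subsection{A Positivity Lemma}

Let $x_{k,l}$ be indeterminates. For finitely supported real sequences $\alpha,\beta$, put $x(\alpha,\beta)=\sum\alpha(k)\beta(l)x_{k,l}$. We write $e_k$ for the standard basis sequences.

\begin{lemma} \label{lem positivity}
Let $S=\bigsqcup_{i\in I}S_i$ and $S'=\bigsqcup_{j\in J}S_j'$ be finite sets of the same size, and let
\[ f=\prod_{i}\det\big(x(\alpha_r,\beta_s)\big)_{r,s\in S_i},\qquad g=\prod_j\det\big(x(\alpha_r',\beta_s')\big)_{r,s\in S_j'}. \]
Suppose that $\alpha_s\cdot\alpha'_{s'}=\beta_s\cdot\beta'_{s'}$ for all $s\in S$ and $s'\in S'$, and call this number $c_{s,s'}$. Suppose also that for some complex numbers $\theta_{ij}$, the matrix with entries $\theta_{ij}c_{s,s'}$ $(s\in S_i,\ s'\in S_j')$ is invertible. Then $\langle f,g\rangle>0$.
\end{lemma}

\begin{proof}
Let $H=\prod_i\mathfrak S(S_i)$ and $H'=\prod_j\mathfrak S(S_j')$. For a bijection $\varphi:S\to S'$ put
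\[ c(\varphi)=\prod_sc_{s,\varphi(s)},\qquad\tilde c(\varphi)=\sum_{h\in H,\,h'\in H'}\sgn(h)\sgn(h')\,c(h'\varphi h^{-1}). \]
Expanding the determinants and using \eqref{eq permanent}, we get
\[ \langle f,g\rangle=\sum_\varphi c(\varphi)\tilde c(\varphi)=\frac1{|H||H'|}\sum_\varphi\tilde c(\varphi)^2. \]
The determinant of the given matrix is $\sum_\varphi\sgn(\varphi)\theta^\varphi c(\varphi)$, where $\theta^\varphi$ is a monomial in the $\theta_{ij}$ depending only on $H'\varphi H$. So it equals $(|H||H'|)^{-1}\sum_\varphi\sgn(\varphi)\theta^\varphi\tilde c(\varphi)$. Hence some $\tilde c(\varphi)$ is non-zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm unitary}}

Equality of cuspidal supports is clearly necessary. Assume that $\pi$ and $\pi'$ both have support $\gamma$.

\textbf{Arthur type.} Put $D(a,b)=\{|a-b|+1,|a-b|+3,\dots,a+b-1\}$. The entries of the matrix in \eqref{eq det} which equal $1$ are the $y_{k,-k}$ with $k\in E(a,b)\setminus D(a,b)$, and this index set is stable under $k\mapsto-k$. The terms of lowest degree use all these entries. So the part of lowest degree of $[u_\rho(a,b)]$ is $\pm\det(y_{k,l})_{k,l\in D(a,b)}$.

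Fix a cuspidal line, that is, fix $\rho$ and the parity of $a+b$. Let $(D_i)_{i\in I}$ and $(D_j')_{j\in J}$ be the sets attached to the factors of $\pi$ and $\pi'$ on this line. Up to sign, the parts of lowest degree of the products of these factors are
\[ f=\prod_i\det(y_{k,l})_{k,l\in D_i},\qquad g=\prod_j\det(y_{k,l})_{k,l\in D'_j}. \]
All the segments occurring here contain one fixed cuspidal representation, namely $\rho$ or $\nu^{1/2}\rho$. So no monomial with the same support has smaller degree. Comparing the supports of the diagonal monomials shows that $I_k=\{i:k\in D_i\}$ and $J_k=\{j:k\in D_j'\}$ have the same size for every $k$.

Apply Lemma \ref{lem positivity} with $S_i=D_i$ and $S_j'=D_j'$, taking both sequences attached to an element $k$ to be $e_k$. The matrix in the lemma is block diagonal with square blocks $(\theta_{ij})_{i\in I_k,j\in J_k}$. It is invertible for generic $\theta_{ij}$, so $\langle f,g\rangle>0$. Up to sign, $\langle[\pi]_{\min},[\pi']_{\min}\rangle$ is the product of these numbers over all lines. Proposition \ref{prop criterion} gives $\Ext^*(\pi,\pi')\neq0$.

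\textbf{General case.} Write $\pi=\prod\nu^\alpha\pi_\alpha$ and $\pi'=\prod\nu^\alpha\pi'_\alpha$ as in Section \ref{s prelim}. By the above, the support of $\nu^\alpha\pi_\alpha$ is a sum of segments centered at $\alpha$. Any two of the centers differ by less than $1$, so no two of these segments are linked. There is only one way to write $\gamma$ as a sum of pairwise unlinked segments \cite{ze80}. Hence $\csupp(\pi_\alpha)=\csupp(\pi'_\alpha)$ for every $\alpha$. So $\Ext^*(\pi_\alpha,\pi_\alpha')\neq0$ for every $\alpha$, and Corollary \ref{cor embedding} finishes the proof. \qed

\section{Notion of Ext Relevance} \label{s relevance}

\subsection{Definition and Examples}

An \emph{interval} is a non-empty set of integers of the form $\{k,k+2,\dots,l\}$. For an interval $E$, put $E^\sharp=(E-1)\cup(E+1)$. A \emph{shift} of $E$ is a set $\widetilde E$ obtained by deleting one element from $E^\sharp$. Equivalently, a lower part of $E$ is moved down by $1$ and the rest is moved up by $1$. For finite families of intervals $\mathcal E=(E_i)_{i\in I}$ and $\mathcal E'=(E'_j)_{j\in J}$, we write $\mathcal E\to\mathcal E'$ if there are shifts $\widetilde E_i$ such that
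\[ \sum_i\widetilde E_i=\sum_jE_j'\quad\text{as multisets.} \]

Let $\pi$ be of Arthur type, with $a\leq b$ for all its factors. For a unitary cuspidal $\rho$, let $\mathcal E_\rho(\pi)$ be the family of intervals $E(a,b)$, one for each factor $u_\rho(a,b)$ of $\pi$. If $V_d$ is the $d$-dimensional irreducible representation of $\SL_2(\C)$, then $E(a,b)$ lists the dimensions of the constituents of $V_a\otimes V_b$. As in \cite{ggp20}, we also allow empty factors $u_\rho(1,0)$, whose interval is $\{0\}$.

\begin{definition} \label{def relevance}
Two such representations $\pi,\pi'$ are \emph{Ext relevant} if for every $\rho$ one can add copies of $\{0\}$ to $\mathcal E_\rho(\pi)$ and to $\mathcal E_\rho(\pi')$ so that the resulting families $\mathcal E,\mathcal E'$ satisfy both $\mathcal E\to\mathcal E'$ and $\mathcal E'\to\mathcal E$.
\end{definition}

If $a=1$ for all factors, this is the relevance condition of \cite{ggp20}.

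\begin{example}
Let $\rho$ be the trivial character of $\G_1$.
\begin{enumerate}
\item Strong Ext relevance implies \eqref{eq cuspidal relevance}, since the Aubert--Zelevinsky involution preserves cuspidal supports. The pair $\pi=u_\rho(2,3)$, $\pi'=u_\rho(3,1)\times\rho\times\rho$ is not strong Ext relevant \cite{qa25}. It satisfies \eqref{eq cuspidal relevance} with $\pi_1=\pi$ and $\pi_2'=\rho$.
\item The pair $\pi=u_\rho(1,4)\times\rho$, $\pi'=u_\rho(2,2)$ has no decomposition satisfying \eqref{eq cuspidal relevance}. It is Ext relevant, with $\mathcal E=(\{4\},\{1\},\{0\})$ and $\mathcal E'=(\{1,3\},\{0\})$. The shifts are $(\{3\},\{0\},\{1\})$ and $(\{0,4\},\{1\})$.
\end{enumerate}
\end{example}

\subsection{An Invertible Matrix}

The next lemma supplies the hypothesis of Lemma \ref{lem positivity}. Step 2 of its proof borrows the MDS condition on zero patterns from coding theory \cite{dsy14}.

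\begin{lemma} \label{lem matrix}
Let $\mathcal E=(E_i)_{i\in I}$ consist of intervals of one parity and $\mathcal E'=(E'_j)_{j\in J}$ of intervals of the other. Suppose that $\mathcal E\to\mathcal E'$ and $\mathcal E'\to\mathcal E$. For a complex matrix $\Theta=(\theta_{ij})$, let $B(\Theta)$ be the square matrix with rows $(i,k)$, $k\in E_i$, and columns $(j,l)$, $l\in E_j'$, whose entry is $\theta_{ij}$ if $|k-l|=1$ and $0$ otherwise. Then $B(\Theta)$ is invertible for some $\Theta$.
\end{lemma}

\begin{proof}
Fix shifts $\widetilde E_i=E_i^\sharp\setminus\{p_i\}$ and $\widetilde E_j'$ realizing the two relations. Below, $l$ runs over the integers with the parity of $\mathcal E'$. Put $I_l=\{i:l\in E_i^\sharp\}$ and $J_l=\{j:l\in E_j'\}$. The relation $\mathcal E\to\mathcal E'$ says that
\begin{equation} \label{eq count}
|I_l|-|J_l|=\#\{i:p_i=l\}.
\end{equation}

\textbf{Step 1.} We show that for every non-empty finite set $\Omega$ of such integers,
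\begin{equation} \label{eq hall}
\Big|\bigcap_{l\in\Omega}J_l\Big|\leq\Big|\bigcup_{l\in\Omega}I_l\Big|-\#\{i:p_i\in\Omega\}.
\end{equation}
The right side counts those $i$ for which $E_i^\sharp$ meets $\Omega$ and $p_i\notin\Omega$. Let $\bar\Omega$ be the smallest interval containing $\Omega$. If $E_i^\sharp$ meets $\bar\Omega$ and $p_i\notin\bar\Omega$, then $E_i^\sharp$ contains an endpoint of $\bar\Omega$, which lies in $\Omega$. So passing to $\bar\Omega$ does not increase the right side. It does not change the left side. We may therefore assume that $\Omega$ is an interval.

Put $\Omega^\circ=\{k:k-1,k+1\in\Omega\}$. If $E_i^\sharp$ meets $\Omega$, then $|E_i^\sharp\cap\Omega|-1=|E_i\cap\Omega^\circ|$; otherwise $E_i\cap\Omega^\circ$ is empty. By \eqref{eq count} and the relation $\mathcal E'\to\mathcal E$, the right side of \eqref{eq hall} equals
\[ \sum_j|E_j'\cap\Omega|-\sum_i|E_i\cap\Omega^\circ|=\sum_j\big(|E_j'\cap\Omega|-|\widetilde E_j'\cap\Omega^\circ|\big). \]
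Each term of the last sum is non-negative, because an element of $E_j'$ which is moved into $\Omega^\circ$ lies in $\Omega$. The term is positive if $\Omega\subset E_j'$, because $|\Omega^\circ|=|\Omega|-1$. This proves \eqref{eq hall}.

\textbf{Step 2.} Consider matrices $(U\,|\,U')$ with rows indexed by $I$ and columns indexed by $I\sqcup J$, whose $i$-th row vanishes on $L_i=(I\setminus I_{p_i})\sqcup J_{p_i}$. For non-empty $I'\subset I$, inequality \eqref{eq hall} with $\Omega=\{p_i:i\in I'\}$ gives
\[ |I'|+\Big|\bigcap_{i\in I'}L_i\Big|\leq|I|. \]
So among any $|I|$ columns, at least $|I'|$ have a free entry in some row of $I'$. By Hall's marriage theorem, every maximal minor is a non-zero polynomial in the free entries. Choose the entries so that all maximal minors are non-zero, and put $\Theta=U^{-1}U'$. Then every square submatrix of $\Theta$ is invertible.

\textbf{Step 3.} An element of the kernel of $B(\Theta)$ is a sequence of vectors $\xi_l\in\C^J$, supported on $J_l$, with $(\Theta\xi_{k-1}+\Theta\xi_{k+1})_i=0$ for $k\in E_i$. Change the sign of every second $\xi_l$. Then there is $\lambda\in\C^I$ with $(\Theta\xi_l)_i=\lambda_i$ whenever $i\in I_l$. The row $U_i$ is supported on $I_{p_i}$, and the row $U'_i$ vanishes on $J_{p_i}$. Hence
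\[ U_i\lambda=U_i\Theta\xi_{p_i}=U_i'\xi_{p_i}=0 \]
for all $i$, so $\lambda=0$. Thus $\xi_l$ is killed by the $I_l\times J_l$ submatrix of $\Theta$. This submatrix is injective, since $|I_l|\geq|J_l|$. So every $\xi_l$ is zero.
\end{proof}

\section{Proofs of Theorems \ref{thm sufficient} and \ref{thm iff}} \label{s branching}

\subsection{Proof of Theorem \ref{thm sufficient}}

We separate the two parts by an unramified twist. For Hom spaces, deformations of this kind go back to Bernstein's continuation principle; see also Boisseau's construction of branching functionals by residues \cite{bo25}.

Consider the families $V=\pi_1\times\chi_T\pi_2$ and $W=\pi_1'\times\chi_T\pi_2'$. The family $W$ is admissible and finitely generated. By the Leibniz rule, each $V^{(k)}$ is finitely generated over $A[\G_{n-k}]$. Each Bernstein component of $\Gamma_{k-1}$ is finitely generated \cite{bh03}. By the Bernstein--Zelevinsky filtration, each Bernstein component of $V|_{\G_{n-1}}$ is then finitely generated over $A[\G_{n-1}]$. So Lemma \ref{lem semicontinuity} applies to $W$ and the projection of $V|_{\G_{n-1}}$ to the blocks meeting $W$. For all but finitely many $t$, it gives
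\begin{equation} \label{eq deform}
\dim\Ext^i_{\G_{n-1}}(\pi,\pi')\geq\dim\Ext^i_{\G_{n-1}}(V_t,W_t).
\end{equation}

Choose such a $t$ for which no cuspidal line meets both $X(\pi_1)\oplus Y(\pi_1')$ and $X(\chi_t\pi_2)\oplus Y(\chi_t\pi_2')$. This excludes only countably many values. A common support of $(V_t,W_t)$ is then of the form $\gamma_1+\chi_t\gamma_2$, where $\gamma_j$ occurs in both $X(\pi_j)$ and $Y(\pi_j')$.

The summand of $X(\pi_1)$ on the smallest group is $\pi_1^-$, and the summand of $Y(\pi_1')$ on the largest group is $\pi_1'$. By \eqref{eq cuspidal relevance} these groups coincide, so $\gamma_1=\csupp(\pi_1')$. In the same way, $\gamma_2$ can only come from the summands $\nu^{1/2}\pi_2$ and $\nu^{1/2}(\pi_2')^-$. So there is exactly one common support, and Lemma \ref{lem layer} gives
\[ \Ext^i_{\G_{n-1}}(V_t,W_t)\cong\Ext^i\big(\pi_1^-\times\chi_t\nu^{1/2}\pi_2,\ \pi_1'\times\chi_t\nu^{1/2}(\pi_2')^-\big). \]
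The stated inequality now follows from \eqref{eq deform} and Corollary \ref{cor embedding}. By Theorem \ref{thm unitary}, its right side is positive for some $i$. \qed

\subsection{Proof of Theorem \ref{thm iff}}

\textbf{Set-up.} Fix $\rho$ and a parity $\varepsilon$. Let $\mathcal E=(E_i)$ consist of the intervals of $\mathcal E_\rho(\pi)$ of parity $\varepsilon$. Let $\mathcal E'=(E_j')$ consist of the intervals of $\mathcal E_\rho(\pi')$ of the opposite parity. Since $a\leq b$, all their elements are positive. The corresponding factors of $\pi$ and $\pi'$ contribute to $X(\pi)$ and $Y(\pi')$ on one cuspidal line, and different pairs $(\rho,\varepsilon)$ give different lines. Definition \ref{def relevance} splits over the pairs $(\rho,\varepsilon)$ in the same way, the copies of $\{0\}$ being added to whichever of $\mathcal E,\mathcal E'$ is even.

For $k,l\geq0$ with $k\equiv\varepsilon\not\equiv l\pmod2$, let $x_{k,l}$ be an indeterminate. Put $x_{k,l}=0$ if an index is negative. Define the homogeneous polynomials
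\begin{equation} \label{eq fg}
f=\prod_i\det(x_{k,l+1}+x_{k,l-1})_{k,l\in E_i},\qquad g=\prod_j\det(x_{k+1,l}+x_{k-1,l})_{k,l\in E_j'}.
\end{equation}
Substitute $x_{k,l}\mapsto y_{k-1,l}$, the class of the segment $[1-\frac k2,\frac{l-1}2]_\rho$. Exactly one variable goes to $1$, namely $z=x_{0,1}$ if $\varepsilon$ is even and $z=x_{1,0}$ if $\varepsilon$ is odd. The others go to distinct generators of $\mathcal R$. By \eqref{eq det} and \eqref{eq derivative}, $[X(\pi)]$ and $[Y(\pi')]$ are, up to sign, the products over all $(\rho,\varepsilon)$ of $f|_{z=1}$ and of $g|_{z=1}$.

We record three observations.
\begin{enumerate}
\item[(i)] In a monomial of $f$, the multisets of first and second indices are $\sum E_i$ and $\sum\widetilde E_i$, for some shifts $\widetilde E_i$. In a monomial of $g$ they are $\sum\widetilde E'_j$ and $\sum E_j'$. This follows by expanding the determinants multilinearly and discarding the terms with a repeated row or column.
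\item[(ii)] Two monomials of the same degree in the $x_{k,l}$ have the same cuspidal support if and only if their multisets of first indices agree and their multisets of second indices agree. Indeed, the exponents less than $\frac14$ in $[1-\frac k2,\frac{l-1}2]$ form a set which depends only on $k$ and grows strictly with $k$. Those greater than $\frac14$ depend in the same way on $l$.
\item[(iii)] Adding a copy of $\{0\}$ to the even family multiplies its polynomial in \eqref{eq fg} by $z$. Observation (i) remains valid after doing so.
\end{enumerate}

Let $h\in\{f,g\}$ be the polynomial of the even family, and let $h'$ be the other one. The even index of every variable occurring in $h$ is at least $2$. So $z$ does not occur in $h$. Moreover, all segments occurring in $h$ contain one fixed cuspidal representation: $\rho$ if $h=f$, and $\nu^{1/2}\rho$ if $h=g$. Put $d=\deg h'-\deg h$.

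\textbf{Necessity.} Suppose that $(\pi,\pi')$ has a common support $\gamma$. By Lemma \ref{lem layer}, this holds if $\Ext^*_{\G_{n-1}}(\pi,\pi')\neq0$. On each line there are then monomials $m$ of $h$ and $m'$ of $h'$ whose support is the part of $\gamma$ on that line. If $d<0$, then (ii) applied to $m$ and $z^{-d}m'$ shows that $m$ involves the index $0$, which is impossible. So $d\geq0$.

Add $d$ copies of $\{0\}$ to the even family, and apply (i) and (ii) to $z^dm$ and $m'$. We obtain
\[ \sum_iE_i=\sum_j\widetilde E_j',\qquad\sum_i\widetilde E_i=\sum_jE_j'. \]
Hence $\pi$ and $\pi'$ are Ext relevant. The argument also shows that $z^dm$ has first indices $\sum E_i$ and second indices $\sum E_j'$. These do not depend on $\gamma$, so \emph{there is at most one common support}.

\textbf{Sufficiency.} Suppose that $\pi$ and $\pi'$ are Ext relevant. Shifts preserve cardinality, so on each line the number of added copies of $\{0\}$ is $d$. Apply Lemma \ref{lem positivity} to the enlarged families, with $S_i=E_i$, $S_j'=E_j'$ and
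\[ \alpha_k=e_k,\quad\beta_k=e_{k+1}+e_{k-1},\qquad\alpha_l'=e_{l+1}+e_{l-1},\quad\beta_l'=e_l, \]
where $e_{-1}=0$. Both $\alpha_k\cdot\alpha_l'$ and $\beta_k\cdot\beta_l'$ equal $1$ if $|k-l|=1$, and $0$ otherwise. So the matrix in that lemma is $B(\Theta)$, which is invertible for some $\Theta$ by Lemma \ref{lem matrix}. By (iii) and the homogeneity of $h$ and $h'$,
\[ 0<\langle z^dh,h'\rangle=d!\,\langle h,h'|_{z=1}\rangle. \]

Multiplying over all lines gives $\langle[X(\pi)],[Y(\pi')]\rangle\neq0$. So a common support $\gamma$ exists, and we have seen that it is unique. On each line, only monomials of $h$ contribute to this scalar product. Their segments share a cuspidal representation, so they have the least possible degree for their support. Therefore
\[ \big\langle[X(\pi)_\gamma]_{\min},[Y(\pi')_\gamma]_{\min}\big\rangle=\big\langle[X(\pi)],[Y(\pi')]\big\rangle\neq0. \]
Now $X(\pi)_\gamma$ and $Y(\pi')_\gamma$ are components of derivatives of the irreducible representations $\nu^{1/2}\pi$ and $\pi'$. Proposition \ref{prop criterion} gives $\Ext^*(X(\pi)_\gamma,Y(\pi')_\gamma)\neq0$. By Lemma \ref{lem layer}, $\Ext^*_{\G_{n-1}}(\pi,\pi')\neq0$. \qed

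\end{document}
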